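\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\ACVF}{\mathrm{ACVF}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
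\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Elimination of imaginaries in enrichments of totally transcendental sorts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an Ax-Kochen/Ershov principle for imaginaries that holds in arbitrary first order theories. Let $N$ be a stably embedded, totally transcendental collection of sorts of a theory $T_0$, and let $T$ be obtained by putting any further structure on $N$. Then every set interpretable in $T$ maps definably, with $N$-internal fibers, to a set interpretable in $T_0$. No tameness is required of $T_0$ or of $T$. The conclusion also holds for every $N$ when $T_0$ is stable, and it can fail when $N$ is a dense linear order. We deduce weak elimination of imaginaries for algebraically closed valued fields of any characteristic with an arbitrarily enriched residue field. We also classify the imaginaries of equicharacteristic zero henselian fields whose value group $\Gamma$ has bounded regular rank, with no angular component and no finiteness assumption on $\Gamma/\ell\Gamma$.
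\end{abstract}

\section{Introduction}
The study of imaginaries in valued fields took off with the theorem of Haskell, Hrushovski and Macpherson \cite{HHM} that algebraically closed valued fields eliminate them in the geometric sorts. Hrushovski then proposed that in a henselian field they should obey an \emph{Ax-Kochen/Ershov} principle, so that they are governed by the residue field $k$ and the value group $\Gamma$. Each of the two contributes sorts of a new kind.
\begin{enumerate}
\item A complicated value group has new definable cuts. Vicar\'ia proved in \cite{VicOAG} that ordered abelian groups of bounded regular rank weakly eliminate imaginaries in the \emph{quotient sorts} $\Gamma/\Delta$ and $\Gamma/(\Delta+\ell\Gamma)$. In \cite{VicC} she treated the henselian fields of equicharacteristic zero with such a value group and an algebraically closed residue field.
\item A complicated residue field puts new structure on every $k$-internal set. Hils and Rideau-Kikuchi \cite{HR} introduced the resulting \emph{$k$-linear imaginaries} and showed that they suffice in a large class of henselian fields of characteristic zero.
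\end{enumerate}
Rideau-Kikuchi and Vicar\'ia \cite{RV} later combined both analyses in equicharacteristic zero.

The second phenomenon makes sense without any valuation. Suppose that a theory $T_0$ has a stably embedded part $N$, and that $T$ is an \emph{$N$-enrichment} of $T_0$, that is, an expansion by new relations on $N$. Quantifier elimination relative to $N$ passes from $T_0$ to $T$ \cite[Appendix A]{Rid}, and so does NIP, provided the new structure on $N$ is NIP \cite{JS}. Which imaginaries does the enrichment create? The known answers for valued fields come from analysing each enriched field through its balls and modules. We show that when $N$ is totally transcendental there is one answer for all theories.

\begin{theorem}\label{introA}
Let $T_0$ be a complete theory, $N$ a stably embedded collection of sorts and $T$ a complete $N$-enrichment of $T_0$. Assume that $N$ is totally transcendental in $T_0$, or that $T_0$ is stable. Then every imaginary sort of $T$ admits a $\emptyset$-definable map to an imaginary sort of $T_0$ whose fibers are $N$-internal.
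\end{theorem}

Thus a new imaginary consists of an old imaginary $g$ and a point of a $g$-definable $N$-internal set. In the first case of the theorem, which is the substantial one, $T_0$ may have the independence property and its imaginaries need not be known. For instance, the theorem applies to every enrichment of the residue field of $\mathbb{C}((\Gamma))$, for any $\Gamma$ with any additional structure. Example \ref{order} shows that it cannot be extended to ordered sorts. When the imaginaries and the internal sets of $T_0$ are understood, it yields explicit sorts.

\begin{theorem}\label{introB}
An algebraically closed valued field of any characteristic, with arbitrary additional structure on the residue field, weakly eliminates imaginaries in the field sort and the $k$-linear sorts.
\end{theorem}

In equicharacteristic zero this is contained in \cite{RV}. Our last result concerns the value groups of \cite{VicOAG}. For a general residue field, the two main theorems of \cite{RV} require either angular components or the finiteness of all the groups $\Gamma/\ell\Gamma$. The obstruction is the sequence $1\to k^\times\to\RV\to\Gamma\to0$, which is a stable structure enriched at both ends. We show that the only internal sets which have to be added are the fibers of $K^\times/K^{\times\ell}\to\Gamma/\ell\Gamma$. They give rise to the \emph{twisted linear sorts} of Definition \ref{linear}.

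\begin{theorem}\label{introC}
Let $K$ be a henselian valued field of equicharacteristic zero whose value group has bounded regular rank, with a constant for a uniformizer if there is one. Then $K$ weakly eliminates imaginaries in the field sort, the quotient sorts of $\Gamma$ and the twisted linear sorts.
\end{theorem}

Here we quote the reduction from $K$ to $\RV$ from \cite{RV}. Our contribution is the elimination of $\RV$.

The proofs in \cite{VicOAG,VicC,HR,RV} follow the strategy of Hrushovski \cite{Hru}, which starts by finding a canonical definable type, or partial type, in a given equivalence class. In an arbitrary theory definable types are not dense. We use instead an \emph{ideal} of $T_0$-definable sets, chosen maximal subject to two invariance conditions. Morley rank shows that this ideal is definable on one piece, and maximality forces it to be definable everywhere.

The sections are arranged as follows.
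\begin{enumerate}
\item Section \ref{preliminaries}: We fix the setting and collect the results that we quote.
\item Section \ref{ideals}: We attach a $T_0$-definable ideal to each imaginary of $T$.
\item Section \ref{criterion}: We give a criterion for internality and verify it in both cases of Theorem \ref{introA}.
\item Section \ref{results}: We prove the three theorems.
\end{enumerate}

Linear imaginaries and internal covers were studied by Hrushovski in \cite{Groupoids}, and Mirabi and Pillay \cite{MP} describe imaginaries in internal covers. Imaginaries in enriched short exact sequences are treated in \cite[Section 5]{HR}. Our maximal ideals are a variant of the minimal flows of types introduced by Newelski \cite{New}. We do not know whether Theorem \ref{introA} holds for an arbitrary $T_0$ when $N$ is merely stable.

\section{Preliminaries}\label{preliminaries}
\subsection*{Enrichments and imaginaries}
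Let $T_0$ be a complete many-sorted theory in a language $\cL_0$. Let $N$ be a collection of its sorts, one of which has at least two elements.

\begin{definition}
\begin{enumerate}
\item $N$ is \emph{stably embedded} if, in every model, each definable subset of a finite product of sorts of $N$ is definable with parameters from $N$.
\item $N$ is \emph{totally transcendental} if all these sets have ordinal Morley rank in $T_0$.
\item An \emph{$N$-enrichment} of $T_0$ is a theory $T\supseteq T_0$ in a language $\cL$ obtained from $\cL_0$ by adding relation symbols on products of sorts of $N$. New functions and constants are represented by their graphs.
\end{enumerate}
\end{definition}

From now on $N$ is stably embedded, which is automatic if $T_0$ is stable, and $T$ is a complete $N$-enrichment with monster model $\M$. We replace $T_0$ by $T_0^{eq}$, and we add to $N$ all the sorts of $T_0^{eq}$ that are quotients of finite products of sorts of $N$. Then $N$ is closed under finite products, and one of its sorts has two distinct $\emptyset$-definable elements. A \emph{map to $N$} is a map into one sort of $N$.

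With this convention the elements of $\M$ are the imaginaries of $T_0$, and the elements of $\M^{eq}$ are those of $T$. The closures $\dcl$ and $\acl$ are computed in $\M^{eq}$, and $\dcl_0$ and $\acl_0$ in the $\cL_0$-reduct of $\M$. ``Definable'' refers to $T$. Both ``definable'' and ``$\cL_0$-definable'' allow parameters, and we write ``$\cL_0(A)$-definable'' to specify them. The code of a definable set $X$ is $\code{X}$.

\begin{definition}
\begin{enumerate}
\item A definable set $I\subseteq\M^{eq}$ is \emph{$N$-internal} if $I\subseteq\dcl(B\cup N)$ for some finite set $B$.
\item $T$ \emph{weakly eliminates imaginaries} in a collection of sorts if for each $e\in\M^{eq}$ there is a tuple $d$ from those sorts with $d\in\acl(e)$ and $e\in\dcl(d)$.
\end{enumerate}
\end{definition}

By compactness, stable embeddedness holds uniformly in families. Taking canonical parameters gives the following.

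\begin{fact}\label{uniform}
Let $\phi(x,t)$ be an $\cL_0$-formula, with $t$ in a sort of $N$. There is an $\cL_0(\emptyset)$-definable map $c$ to $N$ such that $c(x)=c(x')$ if and only if $\phi(x,\M)=\phi(x',\M)$.
\end{fact}

The next lemma is a form of relative quantifier elimination (compare \cite[Appendix A]{Rid}). It is all that we use about the enrichment.

\begin{lemma}\label{qe}
For each $\cL$-formula $\phi(x)$ without parameters there is an $\cL_0(\emptyset)$-definable map $F_\phi$ to $N$ such that $F_\phi(x)=F_\phi(x')$ implies $\phi(x)\leftrightarrow\phi(x')$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. For an atomic $\cL_0$-formula take its truth value. For a new relation symbol applied to a tuple of terms, take that tuple. For a Boolean combination take the tuple of the maps attached to its constituents. Finally let $\phi(x)$ be $\exists y\,\psi(x,y)$. By Fact \ref{uniform} we can let $F_\phi(x)$ be a code in $N$ for the image of $y\mapsto F_\psi(x,y)$. If $F_\phi(x)=F_\phi(x')$ and $\psi(x,y)$ holds, then $F_\psi(x',y')=F_\psi(x,y)$ for some $y'$, so $\psi(x',y')$ holds.
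\end{proof}

We record two consequences. First, tuples with the same $\cL_0$-type over $B\cup N$, where $B\subseteq\M$, have the same $\cL$-type over $B\cup N$. Second, $N$ remains stably embedded in $T$. Indeed, for $t$ in a sort of $N$, a formula $\phi(t,b)$ says that $F_\phi(t,b)$ lies in the $\emptyset$-definable set $F_\phi(\phi(\M))$, and the map $t\mapsto F_\phi(t,b)$ is definable with parameters from $N$.

\subsection*{Two facts from stability theory}
Both statements can be found in \cite[Chapter 1]{Pillay}. The first is applied to the structure induced on $N$, and is transferred to $T_0$ by uniform stable embeddedness.

\begin{fact}\label{morley}
Assume that $N$ is totally transcendental. Let $D$ be a sort of $N$, and let $Z\subseteq D$ be $\cL_0$-definable of Morley rank $\alpha$ and degree one. Let $q$ be the set of $\cL_0$-definable $Z'\subseteq D$ such that $Z\cap Z'$ has rank $\alpha$. Then $q$ is a complete $\cL_0$-type, and it is $\cL_0$-definable. If $Z$ is defined over an $\cL_0$-elementary submodel $M$, then every member of $q$ has a point in $M$.
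\end{fact}

\begin{fact}\label{local}
Let $\theta(x;z)$ be a stable formula. Every complete $\theta$-type over $\M$ has ordinal Cantor-Bendixson rank, and is defined by a positive Boolean combination of formulas $\theta(m;z)$ with $m\in\M$.
\end{fact}

\subsection*{Valued fields}
All valuations are non-trivial. We write $K$, $\cO$, $\m$, $k$ and $\Gamma$ for the field, the valuation ring, its maximal ideal, the residue field and the value group. We let $\RV=K^\times/(1+\m)$, and $v$ denotes the valuation on both $K$ and $\RV$. The subgroups of $\ell$-th powers are $K^{\times\ell}$ and $k^{\times\ell}$. If $R\subseteq K^n$ is an $\cO$-submodule, then $R/\m R$ is a $k$-vector space of dimension at most $n$. A \emph{lattice} is a free submodule of rank $n$.

If $K$ is henselian of equicharacteristic zero and $\ell\geq1$, then $1+\m\subseteq K^{\times\ell}$. In that case, for $\gamma\in\Gamma/\ell\Gamma$, the fiber $P_\gamma$ of $K^\times/K^{\times\ell}\to\Gamma/\ell\Gamma$ over $\gamma$ is a torsor under $k^\times/k^{\times\ell}$.

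\begin{definition}\label{linear}
Let $R\subseteq K^n$ be a definable $\cO$-submodule.
\begin{enumerate}
\item $\Lin(R)$ is the two-sorted structure formed by $k$, with its induced structure, and the vector space $R/\m R$. A \emph{$k$-linear imaginary} is a pair $(\code{R},\varepsilon)$ with $\varepsilon\in\Lin(R)^{eq}$.
\item Let $K$ be henselian of equicharacteristic zero, and let $\bar\gamma=(\gamma_1,\dots,\gamma_r)$ with $\gamma_j\in\Gamma/\ell_j\Gamma$ and $\ell_j\geq1$. We obtain $\Lin(R,\bar\gamma)$ from $\Lin(R)$ by adding the sorts $P_{\gamma_j}$, each with its action of $k^\times$. A \emph{twisted linear imaginary} is a triple $(\code{R},\bar\gamma,\varepsilon)$ with $\varepsilon\in\Lin(R,\bar\gamma)^{eq}$.
\end{enumerate}
Let $R$ vary in a $\emptyset$-definable family, and let $\bar\gamma$ and $\varepsilon$ vary in fixed sorts. The resulting interpretable sets are the \emph{$k$-linear sorts} and the \emph{twisted linear sorts}.
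\end{definition}

The geometric sorts of \cite{HHM} consist of $K$, the lattices $R$ and the points of the spaces $R/\m R$. Apart from $K$ they are $k$-linear sorts.

\begin{fact}\label{acvf}
Let $T_0$ be a completion of $\ACVF$, and let $C=\acl_0(C)$ be small.
\begin{enumerate}
\item $T_0$ eliminates imaginaries in the geometric sorts, and $k$ is stably embedded and strongly minimal \cite{HHM}.
\item Each non-empty $\cL_0(C)$-definable subset of $K^s$ belongs to a global $\cL_0(C)$-definable $\cL_0$-type \cite{Hru,Johnson}.
\item Let $D$ be an $\cL_0(C)$-definable set of imaginaries. Suppose that no power of $D$ maps $\cL_0$-definably onto an infinite interval of $\Gamma$. Then $D\subseteq\dcl_0(C\cup R/\m R)$ for some $\cL_0(C)$-definable lattice $R$ \cite[Lemma 2.6.2]{HHM}.
\end{enumerate}
\end{fact}

For $\ell\geq0$ we define $\rho_\ell:\RV\to k^\times/k^{\times\ell}$ as follows. If $v(x)\in\ell\Gamma$, write $x=uy^\ell$ with $u\in k^\times$, and let $\rho_\ell(x)$ be the class of $u$. Otherwise let $\rho_\ell(x)=1$. The value $\rho_\ell(x)$ depends only on $x$ modulo $\ell$-th powers. The next statement combines the elimination of field quantifiers \cite{Bas} with \cite[Section 4.1]{ACGZ}; see also \cite[Section 2]{RV}.

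\begin{fact}\label{rvqe}
Let $K$ be a henselian valued field of equicharacteristic zero.
\begin{enumerate}
\item Every definable subset of $\Gamma^m\times k^r$ is a finite union of products of a set definable in the ordered group $\Gamma$ and a set definable in the field $k$.
\item Every definable subset of $\RV^m\times k^r$ is defined, in the variables $(x,w)$, by a formula
\[
\psi\big(v(x),\rho_{\ell_1}(t_1(x)/\beta_1),\dots,\rho_{\ell_s}(t_s(x)/\beta_s),w\big).
\]
Here $\ell_i\geq0$, $\beta_i\in\RV$, the $t_i$ are monomials with integer exponents, and $\psi$ has parameters in $k\cup\Gamma$.
\end{enumerate}
\end{fact}

An ordered abelian group has \emph{bounded regular rank} if each of its elementary extensions has only countably many definable convex subgroups. Its \emph{quotient sorts} are the groups $\Gamma/\Delta$ and $\Gamma/(\Delta+\ell\Gamma)$, for $\Delta$ a definable convex subgroup and $\ell\geq2$.

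\begin{fact}\label{known}
Let $K$ be as in Theorem \ref{introC}.
\begin{enumerate}
\item The ordered group $\Gamma$ weakly eliminates imaginaries in the quotient sorts \cite{VicOAG}.
\item For every imaginary $e$ of $K$ there are a finite tuple $c$ from $K\cap\acl(e)$ and an $\acl(e)$-definable $\cO$-submodule $R\subseteq K^n$ such that
\[
e\in\dcl\big(\{c,\code{R}\}\cup R/\m R\cup\RV\big).
\]
This is the elimination relative to $\RV$ in \cite[Section 6]{RV}.
\end{enumerate}
\end{fact}

In Facts \ref{acvf}(3) and \ref{known}(2) we have replaced finitely many modules by their direct sum.

\section{Definable ideals}\label{ideals}
We return to an arbitrary $T_0$. In this section we show that, when $N$ is totally transcendental, each imaginary of $T$ supports an invariant notion of smallness that can be defined in $T_0$.

\begin{notation}\label{setting}
Fix $e\in\M^{eq}$. It is a class $X$ of a $\emptyset$-definable equivalence relation $E$ on a sort $\Omega$ of $T_0$. Let $G=\Aut(\M/e)$. Applying Lemma \ref{qe} to $E$ gives an $\cL_0(\emptyset)$-definable map $F:\Omega^2\to D$, with $D$ a sort of $N$. We write $f_x(y)=F(x,y)$. Then
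\begin{equation}\label{fibers}
\text{for every $x\in X$, the set $X$ is a union of fibers of $f_x$.}
\end{equation}
Let $\cB$ be the Boolean algebra of $\cL_0$-definable subsets of $\Omega$. For $Y\in\cB$ and $x\in X$ we put
\[
Y^x=f_x^{-1}(f_x(Y))\in\cB .
\]
\end{notation}

\begin{definition}
An ideal $\cI$ of $\cB$, possibly improper, is \emph{admissible} if:
\begin{enumerate}
\item it contains every $Y\in\cB$ that is disjoint from $X$;
\item it is invariant under $G$;
\item $Y^x\in\cI$ whenever $Y\in\cI$ and $x\in X$.
\end{enumerate}
\end{definition}

By \eqref{fibers}, the members of $\cB$ that are disjoint from $X$ form a proper admissible ideal. The union of a non-empty chain of proper admissible ideals is again one. Hence there is a maximal proper admissible ideal. In general it is not a prime ideal of $\cB$, so it does not correspond to a type.

\begin{lemma}\label{adjoint}
Let $\cI$ be admissible, $x\in X$ and $Y,P\in\cB$. Then $Y\cap P^x\in\cI$ if and only if $Y^x\cap P\in\cI$.
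\end{lemma}
\begin{proof}
For $W\in\cB$ we have $W\subseteq W^x$, so $W\in\cI$ if and only if $W^x\in\cI$. The sets $Y\cap P^x$ and $Y^x\cap P$ have the same image under $f_x$, namely $f_x(Y)\cap f_x(P)$. Therefore $(Y\cap P^x)^x=(Y^x\cap P)^x$.
\end{proof}

\begin{definition}
Let $P\in\cB$. An ideal $\cI$ is \emph{definable on $P$} if, for each $\cL_0$-formula $\theta(y,z)$, the set
\[
\{c \mid \theta(\M,c)\cap P\in\cI\}
\]
is $\cL_0$-definable.
\end{definition}

\begin{lemma}\label{piece}
Assume that $N$ is totally transcendental, and let $\cI$ be a proper admissible ideal.
\begin{enumerate}
\item There is some $O\in\cB\setminus\cI$ on which $\cI$ is definable.
\item There is a small set $\Omega_0\subseteq\Omega$ that is not contained in any member of $\cI$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a\in X$. We have $f_a^{-1}(D)=\Omega\notin\cI$. Among the $\cL_0$-definable sets $Z\subseteq D$ with $f_a^{-1}(Z)\notin\cI$, choose one of least Morley rank. It is a finite union of sets of the same rank and of degree one, and the preimage of one of them is not in $\cI$. So we may assume that $Z$ has degree one. Let $q$ be the type given by Fact \ref{morley}, and let $O=f_a^{-1}(Z)$.

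\begin{claim}\label{shadow}
For $Y\in\cB$, we have $Y\cap O\in\cI$ if and only if $f_a(Y)\notin q$.
\end{claim}
\begin{proof}
The set $Y\cap O$ belongs to $\cI$ exactly when $(Y\cap O)^a=f_a^{-1}(Z\cap f_a(Y))$ does. If $f_a(Y)\notin q$, then $Z\cap f_a(Y)$ has smaller rank than $Z$, so its preimage is in $\cI$. If $f_a(Y)\in q$, then $Z\setminus f_a(Y)$ has smaller rank than $Z$, so the preimage of that set is in $\cI$. As $O\notin\cI$, the preimage of $Z\cap f_a(Y)$ is then not in $\cI$.
\end{proof}

Since $q$ is $\cL_0$-definable, the claim proves (1).

For (2), let $M$ be a small $\cL_0$-elementary submodel that contains $a$ and over which $Z$ is defined, and let $\Omega_0=\Omega(M)$. Take $Y\in\cI$. By Claim \ref{shadow}, $f_a(Y)\notin q$ and $f_a(\Omega)\in q$. Thus $f_a(\Omega)\setminus f_a(Y)$ belongs to $q$, and so it has a point $t\in M$. By elementarity $t=f_a(m)$ for some $m\in\Omega_0$. Then $m\notin Y$.
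\end{proof}

\begin{proposition}\label{definable}
Assume that $N$ is totally transcendental. Every maximal proper admissible ideal is definable on $\Omega$.
\end{proposition}
\begin{proof}
Let $\cI$ be such an ideal, and let
\[
\cJ=\{P\in\cB \mid \cI\text{ is definable on }P\}.
\]

\begin{claim}\label{J}
$\cJ$ is an admissible ideal containing $\cI$.
\end{claim}
\begin{proof}
Fix an $\cL_0$-formula $\theta(y,z)$, and write $Y_c=\theta(\M,c)$.

If $P\in\cI$, then $Y_c\cap P\in\cI$ for every $c$. Hence $\cI\subseteq\cJ$. In particular $\cJ$ contains the sets disjoint from $X$.

The set $Y_c\cap(P_1\cup P_2)$ is in $\cI$ if and only if both $Y_c\cap P_1$ and $Y_c\cap P_2$ are. So $\cJ$ is closed under finite unions. If $P\in\cJ$ and $P'=\phi(\M,d)$ is an $\cL_0$-definable subset of $P$, then
\[
Y_c\cap P'=(\theta\wedge\phi)(\M,c,d)\cap P .
\]
Definability on $P$, applied to $\theta\wedge\phi$, shows that $P'\in\cJ$. Thus $\cJ$ is an ideal.

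Let $P\in\cJ$ and $\sigma\in G$. As $\cI$ is $G$-invariant,
\[
\{c \mid Y_c\cap\sigma(P)\in\cI\}=\sigma\big(\{c \mid Y_c\cap P\in\cI\}\big).
\]
The right side is $\cL_0$-definable, so $\sigma(P)\in\cJ$.

Finally let $P\in\cJ$ and $x\in X$. By Lemma \ref{adjoint},
\[
\{c \mid Y_c\cap P^x\in\cI\}=\{c \mid (Y_c)^x\cap P\in\cI\}.
\]
The sets $(Y_c)^x$ are the instances, with parameters $(c,x)$, of the single $\cL_0$-formula $\exists y'\,(\theta(y',z)\wedge F(u,y')=F(u,y))$. So the right side is $\cL_0$-definable, and $P^x\in\cJ$.
\end{proof}

By Lemma \ref{piece}(1) the inclusion $\cI\subseteq\cJ$ is strict. By Claim \ref{J} and the maximality of $\cI$, the ideal $\cJ$ is improper. That is, $\Omega\in\cJ$.
\end{proof}

\section{A criterion for internality}\label{criterion}
We keep Notation \ref{setting}. The \emph{kernel} of a map $\pi$ is the relation $\pi(y)=\pi(y')$.

\begin{definition}
Let $\Sigma\subseteq\Omega^2$ be a symmetric $\cL_0$-definable relation.
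\begin{enumerate}
\item $\Sigma$ is \emph{$N$-thick} if it contains the kernel of an $\cL_0$-definable map from $\Omega$ to $N$.
\item A set $X'\subseteq\Omega$ is \emph{$\Sigma$-closed} if $y\in X'$ and $(y,y')\in\Sigma$ imply $y'\in X'$.
\item $\Sigma$ \emph{controls} $e$ if it is $N$-thick, it is $G$-invariant, and $X$ is $\Sigma$-closed.
\end{enumerate}
\end{definition}

By \eqref{fibers}, the kernel of $f_x$ has all of these properties except invariance, for any $x\in X$. The point of the definition is to remove the dependence on $x$. Note that $\Sigma$ is not required to be transitive.

\begin{proposition}\label{internal}
Suppose that $\Sigma$ controls $e$, and let $g\in\M$ be its code in $T_0$. Then $g\in\dcl(e)$. Moreover the set $I_\Sigma$ of $\Sigma$-closed $E$-classes is $g$-definable, contains $e$, and is $N$-internal.
\end{proposition}
\begin{proof}
Since $G$ fixes $g$, we have $g\in\dcl(e)$. Clearly $I_\Sigma$ is $g$-definable and contains $e$. Let $\pi$ be a map to $N$ witnessing thickness, defined over a finite set $B$. If $y/E\in I_\Sigma$, then the whole fiber $\pi^{-1}(\pi(y))$ lies in the class of $y$. Hence $y/E\in\dcl(B\cup\{\pi(y)\})$.
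\end{proof}

\subsection*{Existence of controlling relations}
For $y,y'\in\Omega$ let
\[
\Eq(y,y')=\{x\in\Omega \mid F(x,y)=F(x,y')\}\in\cB .
\]
Statement \eqref{fibers} can be read as follows:
\begin{equation}\label{meets}
\text{if $\Eq(y,y')$ meets $X$, then $y\in X$ if and only if $y'\in X$.}
\end{equation}

\begin{proposition}\label{ttcontrol}
If $N$ is totally transcendental, then some relation controls $e$.
\end{proposition}
\begin{proof}
Let $\cI$ be a maximal proper admissible ideal, and set
\[
\Sigma=\{(y,y')\in\Omega^2 \mid \Eq(y,y')\notin\cI\}.
\]
This relation is symmetric. It is $\cL_0$-definable by Proposition \ref{definable}, and it is $G$-invariant because $\cI$ is. A set outside $\cI$ meets $X$, so $X$ is $\Sigma$-closed by \eqref{meets}.

Let $\Omega_0$ be as in Lemma \ref{piece}(2). If $F(m,y)=F(m,y')$ for all $m\in\Omega_0$, then $\Eq(y,y')\supseteq\Omega_0$, and therefore $(y,y')\in\Sigma$. As $\Omega_0$ is small and $\Sigma$ is definable, by compactness finitely many elements $m_1,\dots,m_n\in\Omega_0$ suffice. So $\Sigma$ contains the kernel of $y\mapsto(F(m_1,y),\dots,F(m_n,y))$.
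\end{proof}

\begin{proposition}\label{stablecontrol}
If $T_0$ is stable, then some equivalence relation controls $e$.
\end{proposition}
\begin{proof}
Let $\theta(x;y,y')$ be the formula $F(x,y)=F(x,y')$. It belongs to $\cL_0$, so it is stable. The complete $\theta$-types over $\M$ that are consistent with $x\in X$ form a non-empty closed $G$-invariant set. By Fact \ref{local} and compactness, this set has finitely many points $p_1,\dots,p_r$ of maximal Cantor-Bendixson rank, with $r\geq1$. The group $G$ permutes them. Put
\[
\Sigma=\{(y,y') \mid \theta(x;y,y')\in p_i\text{ for all }i\leq r\}.
\]
Then $\Sigma$ is $G$-invariant. It is an equivalence relation because each $p_i$ is complete and consistent. By \eqref{meets}, $X$ is $\Sigma$-closed.

By Fact \ref{local}, $\Sigma$ is defined by a positive Boolean combination of formulas $\theta(m_1;y,y'),\dots,\theta(m_n;y,y')$. Thus it is $\cL_0$-definable. Being non-empty, it contains the conjunction of these formulas, which is the kernel of a map to $N$.
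\end{proof}

\subsection*{Passing to an equivalence relation}
For applications it is useful to have a transitive relation, since its quotient is a set of imaginaries of $T_0$. We give two ways to obtain one. We call $N$ \emph{$\aleph_0$-categorical} if each of its sorts has finitely many $\cL_0(\emptyset)$-definable subsets. Recall that $N$ is closed under products.

\begin{lemma}\label{categorical}
Assume that $N$ is $\aleph_0$-categorical. If $\Sigma$ controls $e$, then so does its transitive closure.
\end{lemma}
\begin{proof}
Only the $\cL_0$-definability of the transitive closure needs proof. Let $\pi$ witness thickness, and let $\Sigma'=\{(\pi(y),\pi(y')) \mid (y,y')\in\Sigma\}$. Exponents will denote composition of relations. Both $\Sigma$ and $\Sigma'$ are reflexive on their domains, so their powers increase.

The relation $\Sigma'$ is $\cL_0$-definable over a finite tuple from $N$, and all its powers are definable over the same tuple. Hence they stabilize, say at $(\Sigma')^n$. As $\Sigma$ contains the kernel of $\pi$, for every $j$ we have
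\[
\Sigma^j\subseteq\{(y,y') \mid (\pi(y),\pi(y'))\in(\Sigma')^n\}\subseteq\Sigma^{2n+1}.
\]
So the transitive closure is $\Sigma^{2n+1}$.
\end{proof}

\begin{lemma}\label{germs}
Suppose that $\Sigma$ controls $e$. Let $g$ be its code and $C=\acl_0(g)$. Let $(\pi_b)_b$ be an $\cL_0(\emptyset)$-definable family of maps from $\Omega$ to $N$. Let $B$ be the set of those $b$ for which $\Sigma$ contains the kernel of $\pi_b$. Assume that $B$ belongs to a global $\cL_0(C)$-definable $\cL_0$-type $p(z)$. Define
\[
y\sim y'\quad\text{if and only if}\quad p(z)\vdash\pi_z(y)=\pi_z(y').
\]
Then $\sim$ is an $\cL_0(C)$-definable equivalence relation, and $X$ is a union of its classes.
\end{lemma}
\begin{proof}
The first assertion holds because $p$ is a complete $\cL_0(C)$-definable type. If $y\sim y'$, then $\pi_b(y)=\pi_b(y')$ for some $b\in B$. So $(y,y')\in\Sigma$, and the second assertion follows.
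\end{proof}

\section{Main Results}\label{results}
We begin with Theorem \ref{introA}, together with its pointwise form.

\begin{theorem}\label{main}
Let $T$ be a complete $N$-enrichment of $T_0$, where $N$ is stably embedded. Assume that $N$ is totally transcendental in $T_0$, or that $T_0$ is stable.
\begin{enumerate}
\item For every imaginary $e$ of $T$ there is an imaginary $g\in\dcl(e)$ of $T_0$ such that $e$ belongs to a $g$-definable $N$-internal set.
\item Every imaginary sort of $T$ admits a $\emptyset$-definable map to an imaginary sort of $T_0$ whose fibers are $N$-internal.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{ttcontrol} or \ref{stablecontrol}, some relation $\Sigma$ controls $e$. Proposition \ref{internal} then gives (1).

For (2), consider a sort $\Omega/E$ and a point $e$ of it, with $\Sigma$ and $g$ as above. Write $\Sigma=\Sigma_g$ for an $\cL_0(\emptyset)$-definable family of relations, and $g=h(e)$ for a $\emptyset$-definable partial map $h$. Let $(\pi_b)_b$ be an $\cL_0(\emptyset)$-definable family of maps to $N$ that includes a witness to the thickness of $\Sigma$. Let $U_e$ be the set of $e'\in\Omega/E$ such that:
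\begin{itemize}
\item $h(e')$ is defined;
\item $\Sigma_{h(e')}$ is symmetric and contains the kernel of some $\pi_b$;
\item the class $e'$ is $\Sigma_{h(e')}$-closed.
\end{itemize}
This set is $\emptyset$-definable and contains $e$. The fibers of $h$ on $U_e$ are $N$-internal, by the proof of Proposition \ref{internal}. By compactness finitely many of the sets $U_e$ cover $\Omega/E$. We shrink them to a partition and combine their maps into one map to the disjoint union of the target sorts. That union is interpretable in $T_0$.
\end{proof}

In the following cases the internal set can already be found in $T_0$.

\begin{corollary}\label{oldinternal}
Assume that $T_0$ is stable, or that $N$ is totally transcendental and $\aleph_0$-categorical. Then every imaginary of $T$ is interdefinable with a pair $(g,\code{X'})$. Here $g$ is an imaginary of $T_0$, and $X'$ is a definable subset of an $\cL_0(g)$-definable set which is $N$-internal in $T_0$.
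\end{corollary}
\begin{proof}
An equivalence relation $\Sigma$ controls $e$, either by Proposition \ref{stablecontrol}, or by Proposition \ref{ttcontrol} and Lemma \ref{categorical}. Let $g$ be its code. By thickness $\Omega/\Sigma$ is $N$-internal in $T_0$. Take $X'=X/\Sigma$.
\end{proof}

The next example shows that Theorem \ref{main} fails for ordered sorts. It is the simplest instance of the cuts that appear in \cite{VicC}.

\begin{example}\label{order}
Consider the finite two-sorted structures $(V,N)$ consisting of a linear order $N$, an end-segment $P\subseteq N$ and a symmetric map $d:V^2\to N\cup\{\infty\}$. We require that $d(x,y)=\infty$ exactly when $x=y$, and that $d(x,z)\geq\min\{d(x,y),d(y,z)\}$. Let $T$ be the theory of their Fra\"iss\'e limit, and let $T_0$ be its reduct without $P$. Both theories eliminate quantifiers, and in $T_0$ the sort $N$ is a stably embedded dense linear order. Let $E$ be the relation $d(x,y)\in P\cup\{\infty\}$. Let $X$ be the class of a point $a$, and $e=a/E$.

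Suppose that $g\in\dcl(e)$ is an imaginary of $T_0$, and that $I\subseteq V/E$ is a $g$-definable set containing $e$. We show that $I$ is not $N$-internal. By Lemma \ref{qe}, the set $\{x \mid x/E\in I\}$ is a union of fibers of an $\cL_0(g)$-definable map $h$ to $N^{eq}$. This map is $\cL_0$-definable over $N$ and a finite tuple $\bar b$ from $V$. By quantifier elimination,
\begin{equation}\label{far}
\begin{gathered}
\text{if $d(x,x')>d(x,b_i)$ for all $i$,}\\
\text{then $x$ and $x'$ have the same $\cL_0$-type over $\bar b\cup N$.}
\end{gathered}
\end{equation}
In that case $h(x)=h(x')$. Since $\Aut(\M/e)$ fixes $h$, we may replace $\bar b$ here by any of its conjugates over $e$.

We first check that $h$ is constant on $X$. Let $x\neq x'$ be in $X$. If no $b_i$ lies in $X$, then \eqref{far} applies directly. Otherwise, say $b_1\in X$. Choose $s\in P$ below $d(x,x')$ and below all the $d(b_i,b_j)$ that lie in $P$. Take an automorphism that fixes the $d(b_i,b_j)$ and sends $b_1$ to a point $b_1'$ with $d(x,b_1')=s$. It fixes $e$, and \eqref{far} applies to the image of $\bar b$. So $h(x)=h(x')$.

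The fiber of $h$ containing $X$ is $\cL_0$-definable, while $P$ has no minimum and its complement has no maximum. By quantifier elimination this fiber contains a ball $B=\{x \mid d(a,x)\geq r\}$ with $r\in N\setminus P$. Hence $B/E\subseteq I$.

Now let $\bar m$ be any finite tuple from $V$. There are $x,x'\in B$ that are not $E$-equivalent and satisfy $d(x,x')>d(x,m_i)$ for all $i$. As in \eqref{far} they have the same $\cL_0$-type over $\bar m\cup N$, hence the same $\cL$-type. So $x/E\notin\dcl(\bar m\cup N)$, and $I$ is not $N$-internal.
\end{example}

\subsection*{Algebraically closed valued fields}
The following is Theorem \ref{introB}.

\begin{theorem}
Let $T$ be a complete $k$-enrichment of $\ACVF$, in any characteristic. Then $T$ weakly eliminates imaginaries in $K$ and the $k$-linear sorts.
\end{theorem}
\begin{proof}
Let $e$ be an imaginary. In Notation \ref{setting} we may take $\Omega=K^n$. By Fact \ref{acvf}(1) and Proposition \ref{ttcontrol}, some $\Sigma$ controls $e$. Let $g$ be its code and $C=\acl_0(g)$. This is a countable subset of $\acl(e)$.

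Choose an $\cL_0(\emptyset)$-definable family $(\pi_b)_{b\in K^s}$ of maps to $k^{eq}$ that includes a witness to thickness. The set $B$ of Lemma \ref{germs} is then non-empty and $\cL_0(g)$-definable. Fact \ref{acvf}(2) provides a type $p$ as in that lemma. Let $\sim$ be the resulting equivalence relation and $D'=\Omega/{\sim}$.

\begin{claim}
No power of $D'$ maps $\cL_0$-definably onto an infinite interval of $\Gamma$.
\end{claim}
\begin{proof}
We work in $\ACVF$. Suppose that there is such a map. It is defined over a countable model $M_1$ containing $C$. Adjoin to $M_1$ a family of $\aleph_1$ elements whose values lie in the interval and are linearly independent over $\Gamma(M_1)$, and let $M$ be the algebraic closure of the resulting field. Then $k(M)=k(M_1)$ is countable, while the interval has uncountably many points in $M$. So $D'(M)$ is uncountable.

Let $b$ realize the restriction of $p$ to $M$, and let $M'$ be the algebraic closure of $M(b)$. The map sending the $\sim$-class of $y$ to $\pi_b(y)$ is an injection of $D'(M)$ into $k(M')^{eq}$. But $k(M')$ has finite transcendence degree over $k(M)$, so it is countable. This is a contradiction.
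\end{proof}

By Fact \ref{acvf}(3) there is an $\cL_0(C)$-definable lattice $R$ such that $D'\subseteq\dcl_0(C\cup V)$, where $V=R/\m R$. Choose a $\sim$-class contained in $X$. It is a value of some $\cL_0(C)$-definable partial map $f:V^r\to D'$. Let $W$ be the set of those $w$ in the domain of $f$ for which the class $f(w)$ is contained in $X$. Then $W$ is non-empty and $\acl(e)$-definable. Also $X$ is the unique $E$-class containing the classes $f(w)$ for $w\in W$. Thus $e\in\dcl(C\cup\{\code{W}\})$.

A basis of $V$ identifies $W$ with a definable subset of a power of $k$, and $k$ is stably embedded in $T$. So $W$ is definable in $\Lin(R)$, and $(\code{R},\code{W})$ is interdefinable with a $k$-linear imaginary. Finally, the elements of $C$ are coded in the geometric sorts.
\end{proof}

\subsection*{Value groups of bounded regular rank}
It remains to prove Theorem \ref{introC}. For the group $\RV$ the stable formulas that matter are congruences on $\Gamma$. So the choice of generic types in Proposition \ref{stablecontrol} can be made by hand, and this identifies the internal sets. The same dichotomy between algebraic cosets and cosets that can be avoided underlies the construction of definable types in \cite{VicOAG}.

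\begin{theorem}
Let $K$ be a henselian valued field of equicharacteristic zero whose value group has bounded regular rank, with a constant for a uniformizer if there is one. Then $K$ weakly eliminates imaginaries in the field sort, the quotient sorts of $\Gamma$ and the twisted linear sorts.
\end{theorem}
\begin{proof}
Let $e$ be an imaginary of the monster model $\M$, and let $A=\acl(e)$. Take $c$ and $R$ as in Fact \ref{known}(2), and put $V=R/\m R$. There is a partial map $f$ on some $\RV^m\times V^r$, definable over $(c,\code{R})$, such that $X=f^{-1}(e)$ is non-empty. The set $X$ is $A$-definable. After choosing a basis of $V$, Fact \ref{rvqe}(2) describes it by a formula
\[
\psi\big(v(x),\rho_{\ell_1}(t_1(x)/\beta_1),\dots,\rho_{\ell_s}(t_s(x)/\beta_s),w\big),
\]
where $\psi$ has parameters in $k\cup\Gamma\cup V$. Let $\gamma_i$ be the coset $v(\beta_i)+\ell_i\Gamma$, and let $J$ be the set of those $i$ with $\gamma_i\notin A$. Put
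\[
X^\circ=\{(x,w)\in X \mid v(t_i(x))\notin\gamma_i\text{ for all }i\in J\}.
\]

\begin{claim}
$X^\circ$ is not empty.
\end{claim}
\begin{proof}
By Neumann's lemma there are $\sigma_0,\dots,\sigma_{|J|}\in\Aut(\M/A)$ such that, for each $i\in J$, the cosets $\sigma_j(\gamma_i)$ are pairwise distinct. Take $(x,w)\in X$. For each $i\in J$ there is at most one $j$ with $v(t_i(x))\in\sigma_j(\gamma_i)$. So for some $j$ this holds for no $i\in J$. Since $\sigma_j(X)=X$, we obtain $(x,w)\in\sigma_j(X^\circ)$.
\end{proof}

On $X^\circ$ the terms $\rho_{\ell_i}(t_i(x)/\beta_i)$ with $i\in J$ are equal to $1$, so in the definition of $X^\circ$ they can be replaced by $1$. For $i\notin J$ the term depends on $\beta_i$ only modulo $\ell_i$-th powers. There are two cases.
\begin{itemize}
\item If $\ell_i\geq1$, the class of $\beta_i$ is a point of $P_{\gamma_i}$. Let $\bar\gamma$ enumerate these $\gamma_i$.
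\item If $\ell_i=0$, then $v(\beta_i)\in A$, and $\beta_i$ is a point of $R_i/\m R_i$ for the $A$-definable module $R_i=\{z \mid v(z)\geq v(\beta_i)\}$. Let $R'$ be the direct sum of $R$ and these $R_i$.
\end{itemize}
The tuple $d=(c,\code{R'},\bar\gamma)$ lies in $A$, and $X^\circ$ is definable over $\{d\}\cup\Gamma\cup\Lin(R',\bar\gamma)$. By the claim $f(X^\circ)=\{e\}$. Therefore
\[
e\in\dcl\big(\{d\}\cup\Gamma\cup\Lin(R',\bar\gamma)\big).
\]

Thus $e$ is a value of a $d$-definable partial map $f'$ on $\Gamma^{n}\times S$, where $S$ is a product of sorts of $\Lin(R',\bar\gamma)$. Let $Y=(f')^{-1}(e)$, which is $A$-definable. Choosing a basis of $R'/\m R'$ and a point of each $P_{\gamma_i}$ presents $S$ as the image of a definable subset of a power of $k$, by a map definable in $\Lin(R',\bar\gamma)$. By Fact \ref{rvqe}(1) the fibers $Y_u\subseteq S$, for $u\in\Gamma^n$, take only finitely many values, and each of them is definable in $\Lin(R',\bar\gamma)$.

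Let $W$ be a non-empty fiber and $U=\{u \mid Y_u=W\}$. Both sets are $A$-definable, and $f'(U\times W)=\{e\}$. So $e\in\dcl(d,\code{U},\code{W})$. The triple $(\code{R'},\bar\gamma,\code{W})$ is interdefinable with a twisted linear imaginary. The set $U$ is definable in the ordered group $\Gamma$. By Fact \ref{known}(1) it is definable over a tuple from the quotient sorts that is algebraic over $\code{U}$, and hence over $e$. This tuple, the twisted linear imaginary and $c$ lie in $\acl(e)$ and define $e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGZ} M. Aschenbrenner, A. Chernikov, A. Gehret and M. Ziegler, \emph{Distality in valued fields and related structures}, arXiv:2008.09889.

\bibitem{Bas} \c{S}. Basarab, \emph{Relative elimination of quantifiers for Henselian valued fields}, Ann. Pure Appl. Logic 53 (1991), 51--74.

\bibitem{HHM} D. Haskell, E. Hrushovski and D. Macpherson, \emph{Definable sets in algebraically closed valued fields: elimination of imaginaries}, J. Reine Angew. Math. 597 (2006), 175--236.

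\bibitem{HR} M. Hils and S. Rideau-Kikuchi, \emph{Un principe d'Ax-Kochen-Ershov imaginaire}, arXiv:2109.12189.

\bibitem{Groupoids} E. Hrushovski, \emph{Groupoids, imaginaries and internal covers}, Turkish J. Math. 36 (2012), 173--198.

\bibitem{Hru} E. Hrushovski, \emph{Imaginaries and definable types in algebraically closed valued fields}, arXiv:1403.7326.

\bibitem{JS} F. Jahnke and P. Simon, \emph{NIP henselian valued fields}, Arch. Math. Logic 59 (2020), 167--178.

\bibitem{Johnson} W. Johnson, \emph{On the proof of elimination of imaginaries in algebraically closed valued fields}, arXiv:1406.3654.

\bibitem{MP} M. Mirabi and A. Pillay, \emph{Relative stability, relative categoricity and internal covers}, arXiv:2607.23314.

\bibitem{New} L. Newelski, \emph{Topological dynamics of definable group actions}, J. Symbolic Logic 74 (2009), 50--72.

\bibitem{Pillay} A. Pillay, \emph{Geometric Stability Theory}, Oxford Logic Guides 32, Oxford University Press, 1996.

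\bibitem{Rid} S. Rideau, \emph{Some properties of analytic difference valued fields}, arXiv:1401.1765.

\bibitem{RV} S. Rideau-Kikuchi and M. Vicar\'ia, \emph{Imaginaries in equicharacteristic zero henselian fields}, Forum Math. Sigma 14 (2026), e96; arXiv:2311.00657.

\bibitem{VicOAG} M. Vicar\'ia, \emph{Elimination of imaginaries in ordered abelian groups with bounded regular rank}, J. Symbolic Logic 88 (2023).

\bibitem{VicC} M. Vicar\'ia, \emph{Elimination of imaginaries in $\mathbb{C}((\Gamma))$}, arXiv:2109.08140.

\end{thebibliography}

\end{document}
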